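\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{namedassumption}[1]
{\par\medskip\noindent\textbf{Assumption [#1].}\ }{\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\OL}{O_{L^{\infty-}}}
\newcommand{\oL}{o_{L^{\infty-}}}

\title{Second-Order Expansions for Invariant-Measure Estimators:\\
A Proof from Two Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
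Yano recently obtained second-order stochastic expansions for averages and
decision rules built from an invariant measure of a data-dependent diffusion.
We give a short proof of both expansions, with the same assumptions and the
same remainder in every $L^p$. In a chart where the torsion-free connection of
the precontrast vanishes at the true parameter, the limiting drift has no
quadratic term. The stationarity equations for the coordinates and their
pairwise products then determine the mean and covariance of the localized
measure, and Taylor's formula gives the theorem. No Gaussian approximation,
Poisson equation, or Lyapunov bound for higher moments is needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $(\Theta,g)$ be a compact Riemannian parameter space with true parameter
$\theta_0$, and let $\Psi_n$ be a one-form on $\Theta$ computed from the data.
The basic example is $\Psi_n=-a_n^2\dd\ell_n$, where $\ell_n$ is a log
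likelihood, $a_n$ is the estimation rate and $g$ is the Fisher metric.
Yano~\cite{Yano2026} constructs estimators from an invariant probability
measure $\mu_n$ of the diffusion generated by
\begin{equation}
  L_n=\frac\tau2\Delta+\frac12\bigl(V-a_n^{-2}g^{-1}\Psi_n\bigr),
  \label{eq:generator}
\end{equation}
where $\tau\ge0$ and $V$ is a vector field. Posterior distributions and point
masses at roots of estimating equations arise in this way. In general there is
no formula for $\mu_n$, so Laplace's method does not apply. The main result of
that paper, \cite[Theorem~4.1]{Yano2026}, nevertheless expands the averages
$\mu_n(f)$, and the decisions that minimize a $\mu_n$-averaged loss, through
order $a_n^2$. Its bias formulas and its bias correction are deduced from
these expansions.

The proof in \cite[Section~7]{Yano2026}, the only one known to us, rescales
$L_n$ in Riemannian normal coordinates to a perturbed Ornstein--Uhlenbeck
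operator. It bounds moments of all orders by Lyapunov functions, inverts the
Ornstein--Uhlenbeck operator on polynomials, and iterates the resulting
perturbation formula. The decision rule is then treated by constructing and
expanding an auxiliary minimizer. Our purpose is to prove the same theorem
without these steps.

To see the idea, suppose for a moment that $\Theta$ is replaced by a Euclidean
space, that $V=0$, and that $g^{-1}\Psi_n(x)=x-a_n\zeta$ is affine. The
equations $\mu_n(L_nx^i)=0$ and $\mu_n(L_n(x^ix^j))=0$ then say that $\mu_n$
has mean $a_n\zeta$ and covariance $\tau a_n^2g^{-1}$. Three observations make
this computation work in general.

First, the quadratic part of the limiting drift is given by the Christoffel
symbols of the connection $D^{(-1)}$ induced by the precontrast. This
connection has no torsion, so a change of chart removes that part. Second, we
localize $\mu_n$ to a ball of shrinking radius $\rho_n$. There
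$|x|^3\le\rho_n|x|^2$, so the second moment controls every Taylor remainder,
and the two moment equations close. Third, we write down the expected value of
the decision rule explicitly and check that the localized risk is almost
stationary there. One convexity inequality then finishes the proof.

Several ingredients come from earlier work. From \cite{Yano2026} we keep the
use of stationarity with cut-off test functions, the transfer of the tail mass
to $\theta_0$, and the expansion of the loss about a barycenter combined with
local strong convexity. None of the lemmas or propositions of that paper is
invoked. The geometry is that of Eguchi~\cite{Eguchi1992} and of Henmi and
Matsuzoe~\cite{HenmiMatsuzoe2011}. Removing the quadratic term of a vector
field is the first step of Poincar\'e's normal form~\cite{Arnold1988}, and the
link between gradients of divergences and inverse exponential maps is studied
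by Ay and Amari~\cite{AyAmari2015}. Moment equations obtained from
stationarity are a standard tool in stochastic approximation; see Dieuleveut,
Durmus and Bach~\cite{DieuleveutDurmusBach2020} and Li and
Wu~\cite{LiWu2026}. For posterior distributions,
Woodroofe~\cite{Woodroofe1992} combines a change of parameter with Stein's
identity. Locating a minimizer by comparison with an explicit candidate is a
familiar convexity argument, as in Hjort and Pollard~\cite{HjortPollard1993}.

Sections~\ref{sec:setup} and~\ref{sec:geometry} recall the setting and
assumptions of \cite{Yano2026}. The theorem is stated in
Section~\ref{sec:expansion} and proved in Section~\ref{sec:proof}.

\section{Statistical Setup}
\label{sec:setup}

\subsection{One-form and invariant probability measure}

The parameter space $\Theta$ is a compact connected smooth manifold of
dimension $\mathrm p$, possibly with boundary, and $\theta_0$ is a point of its
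interior $\Theta^\circ$. It carries a smooth metric $g=\ip{\cdot,\cdot}$ with
distance $d$ and Laplace--Beltrami operator $\Delta$. At stage $n$ the data
have law $P_{n,\theta_0}$ and determine a one-form $\Psi_n$, which is smooth in
$\theta$ and measurable in the data. The rate $a_n\downarrow0$, the temperature
$\tau\ge0$ and the smooth vector field $V$ are deterministic.

For each value of the data, $\mu_n$ is an invariant probability measure of the
normally reflected process with generator \eqref{eq:generator}, selected
measurably. We use invariance only through the identity
\begin{equation}
  \mu_n(L_n\varphi)=0,\qquad \varphi\in C_c^\infty(\Theta^\circ).
  \label{eq:invariance}
\end{equation}
It follows from It\^o's formula for the stationary process, since the
reflection term vanishes for such $\varphi$.

\subsection{Loss and decision rule}

The decision space $Z$ is a compact smooth manifold, possibly with boundary.
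A \emph{loss} is a continuous function $W:\Theta\times Z\to\R$ with the
following properties. Each $W(\theta,\cdot)$ has a unique minimizer
$m(\theta)$, and $m(\Theta^\circ)\subset Z^\circ$. The function $W$ is smooth
near the graph of $m$, and the Hessian $g_W(\theta)$ of $W(\theta,\cdot)$ at
$m(\theta)$ is positive definite. Compactness and uniqueness make $m$
continuous, and the implicit function theorem then makes it smooth on
$\Theta^\circ$. The decision rule is any measurable choice
\[
  \widehat z_n\in\operatorname*{argmin}_{z\in Z}\,\mu_n\bigl(W(\cdot,z)\bigr).
\]

\section{Geometry and Assumptions}
\label{sec:geometry}

\subsection{Notation}

Repeated indices are summed, and square brackets denote contraction. We write
$Y_n=\OL(s_n)$ if $\|Y_n/s_n\|_{L^p(P_{n,\theta_0})}=O(1)$ as $n\to\infty$ for
every $p<\infty$, and define $\oL(s_n)$ likewise. By H\"older's inequality,
these symbols obey the usual rules for finite products.

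\subsection{Precontrast geometry}

A \emph{precontrast} for $g$ is a smooth family
$\{\Psi^\theta\}_{\theta\in\Theta}$ of deterministic one-forms such that
$\Psi^\theta(\theta)=0$ and $Y\{\Psi^\theta[X]\}(\theta)=\ip{X,Y}(\theta)$ for
all vector fields $X,Y$. We fix one. In any chart put
$\psi_k(x,y):=\Psi^y[\partial_k](x)$, and let $\partial_i$ and $\partial_i'$
differentiate in $x$ and in $y$, respectively. Then
\begin{equation}
  \psi_k(x,x)=0,\qquad
  \partial_i\psi_k(x,x)=g_{ik}(x)=-\partial_i'\psi_k(x,x).
  \label{eq:diagonal}
\end{equation}
The two induced connections~\cite{HenmiMatsuzoe2011} are given in every chart
by
\begin{equation}
  \ip{D^{(1)}_{\partial_i}\partial_j,\partial_k}
   =-\partial_i\partial_k'\psi_j(x,x),\qquad
  \ip{D^{(-1)}_{\partial_i}\partial_j,\partial_k}
   =-\partial_i'\partial_j'\psi_k(x,x).
  \label{eq:connections}
\end{equation}
The Christoffel symbols $\Gamma^k_{ij}$ of $D^{(-1)}$ are therefore symmetric
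in $i,j$. Differentiating $g_{jk}(x)=-\partial_k'\psi_j(x,x)$ gives the duality
\begin{equation}
  X\ip{Y,U}=\ip{D^{(1)}_XY,U}+\ip{Y,D^{(-1)}_XU}.
  \label{eq:duality}
\end{equation}
We set $\Delta^{(-1)}f:=(D^{(-1)}\dd f)[g^{-1}]
=g^{ij}(\partial_i\partial_jf-\Gamma_{ij}^k\partial_kf)$.

\subsection{Loss geometry}

Take charts $x$ on $\Theta^\circ$ and $z$ on $Z^\circ$, and write
$\partial_zW$ for the gradient in $z$. The loss induces a derivative $D^W$ with
values in $m^*TZ$ and, for smooth $\gamma:Z\to\R^{\mathrm q}$, an operator
$\Delta^W$:
\begin{align}
  D^W_{\partial_i}\partial_j
  &:=-g_W^{-1}\,(\partial_i\partial_j\partial_zW)(x,m(x)),
  \label{eq:DW}\\
  \Delta^W\gamma
  &:=g^{ij}\bigl\{\partial_i\partial_j(\gamma\circ m)
     -(\dd\gamma\circ m)[D^W_{\partial_i}\partial_j]\bigr\}.
  \label{eq:DeltaW}
\end{align}
These are the coordinate forms of the loss-induced O-derivative of
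\cite[Section~3.3]{Yano2026} and of the trace
$(D^W(\dd\gamma\circ m))[g^{-1}]$ of its dual. The function $\Delta^W\gamma$
does not depend on the charts. Indeed, differentiating
$\partial_zW(x,m(x))=0$ gives $\partial_i\partial_zW=-g_W\partial_im$ on the
graph of $m$, so under a change of $x$ the two terms in braces acquire the same
first-order correction.

\subsection{Assumptions}

\begin{namedassumption}{A1}
In some chart around $\theta_0$, for all $i,j,k$,
\[
  \Psi_n[\partial_i](\theta_0)=\OL(a_n),\qquad
  \partial_i\{\Psi_n[\partial_j]\}(\theta_0)-g_{ij}(\theta_0)=\oL(a_n^{1/2}),
\]
and, for every $p<\infty$,
\[
  \lim_{r\downarrow0}\limsup_{n\to\infty}
  \Bigl\|\sup_{d(\theta,\theta_0)\le r}
   \bigl|\partial_i\partial_j\{(\Psi_n-\Psi^{\theta_0})[\partial_k]\}(\theta)\bigr|
  \Bigr\|_{L^p(P_{n,\theta_0})}=0.
\]
\end{namedassumption}

\begin{namedassumption}{A2}
For some $\kappa\in(0,1)$ and all $L>0$,
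\[
  \E_{n,\theta_0}\bigl[\mu_n\{\theta:d(\theta,\theta_0)\ge a_n^\kappa\}\bigr]
  =O(a_n^L).
\]
\end{namedassumption}

Define a random vector field $\zeta_n$ and a random endomorphism field
$\Upsilon_n$ by
\[
  \zeta_n:=-a_n^{-1}g^{-1}\Psi_n,\qquad
  \ip{\Upsilon_n[X],Y}:=\ip{X,Y}-(D^{(1)}_X\Psi_n)[Y].
\]
Since $(D^{(1)}_X\Psi_n)[Y]=X\{\Psi_n[Y]\}-\Psi_n[D^{(1)}_XY]$, the duality
\eqref{eq:duality} gives
\begin{equation}
  D^{(-1)}_X(g^{-1}\Psi_n)=X-\Upsilon_n[X],
  \label{eq:first-jet}
\end{equation}
and the first two conditions in [A1] give
\begin{equation}
  \zeta_n(\theta_0)=\OL(1),\qquad \Upsilon_n(\theta_0)=\oL(a_n^{1/2}).
  \label{eq:orders}
\end{equation}

\section{Second-Order Stochastic Expansion}
\label{sec:expansion}

For a smooth $\R^{\mathrm q}$-valued function $f$, put
\begin{equation}
\begin{aligned}
  \mathcal M_nf:={}&f+a_n\,\dd f\bigl[\zeta_n+\Upsilon_n[\zeta_n]\bigr]\\
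  &+a_n^2\Bigl\{\dd f[V]+\Bigl(\tau\Delta+\frac{1-\tau}2\Delta^{(-1)}\Bigr)f
   +\frac12(D^{(-1)}\dd f)[\zeta_n^{\otimes2}-g^{-1}]\Bigr\}.
\end{aligned}
\label{eq:Mn}
\end{equation}

\begin{theorem}[{Yano \cite[Theorem~4.1]{Yano2026}}]
\label{thm:main}
Suppose that [A1] and [A2] hold, and fix $f\in C^\infty(\Theta;\R^{\mathrm q})$
and $\gamma\in C^\infty(Z;\R^{\mathrm q})$. Then
\begin{align}
  \mu_n(f)&=(\mathcal M_nf)(\theta_0)+\oL(a_n^2),
  \label{eq:average}\\
  \gamma(\widehat z_n)&=\bigl(\mathcal M_n(\gamma\circ m)\bigr)(\theta_0)
   -\frac{\tau a_n^2}2(\Delta^W\gamma)(\theta_0)+\oL(a_n^2).
  \label{eq:decision}
\end{align}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Assumptions [A1] and [A2] are in force throughout. We abbreviate
\[
  a:=a_n,\qquad \rho:=a^{\kappa/2},\qquad
  \zeta:=\zeta_n(\theta_0),\qquad \Upsilon:=\Upsilon_n(\theta_0),\qquad
  g_0:=g(\theta_0),\qquad H_n:=g^{-1}\Psi_n.
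\]
The index $n$ is taken beyond a deterministic threshold, so that in particular
$a^{1/2}\le\rho\le1$. The letter $C$ and the plain symbol $O(\cdot)$ denote
bounds with deterministic constants independent of $n$.

\subsection{Local form of the drift and of stationarity}

Choose a chart $x$ with
\begin{equation}
  x(\theta_0)=0,\qquad \Gamma^k_{ij}(0)=0.
  \label{eq:chart}
\end{equation}
Because the symbols are symmetric, such a chart is obtained from any centered
chart $y$, with symbols $\widetilde\Gamma$, by setting
$x^k=y^k+\frac12\widetilde\Gamma^k_{ij}(0)y^iy^j$. We identify points and
tensors with their coordinates and use Euclidean norms.

\begin{lemma}
\label{lem:drift}
There are random variables $\varepsilon_n=\oL(1)$ such that
\[
  H_n(x)=x-a\zeta-\Upsilon x+r_n(x),\qquad
  |r_n(x)|\le\varepsilon_n|x|^2\qquad(|x|\le2\rho).
\]
\end{lemma}

\begin{proof}
Let $H:=g^{-1}\Psi^{\theta_0}$. Expand $\psi_k(x,y)$ in $y$ about $y=x$ and
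evaluate at $y=0$. By \eqref{eq:diagonal} and \eqref{eq:connections},
\[
  \psi_k(x,0)=g_{kl}(x)\bigl\{x^l-\tfrac12\Gamma^l_{ij}(x)x^ix^j\bigr\}+O(|x|^3).
\]
Since $\Gamma(x)=O(|x|)$, this says that $H(x)=x+O(|x|^3)$.

By \eqref{eq:first-jet} and \eqref{eq:chart}, the difference $H_n-H$ has value
$-a\zeta$ and derivative $-\Upsilon$ at $0$. In the chart of [A1], the
components of $\Psi_n-\Psi^{\theta_0}$ and their first derivatives are
$\oL(1)$ at $\theta_0$, and their second derivatives are $\oL(1)$ in supremum
norm on balls of radius $C\rho$. By the mean value theorem, their $C^2$ norms
on these balls are $\oL(1)$. Changing the chart and multiplying by $g^{-1}$
costs a bounded factor, so
$\sup_{|x|\le2\rho}|\partial^2(H_n-H)|=\oL(1)$. Apply Taylor's formula to
$H_n-H$, and absorb the term $O(|x|^3)=O(\rho)|x|^2$ into $r_n$.
\end{proof}

Let $B:=\{|x|\le\rho\}$, and move the mass outside $B$ to $\theta_0$:
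\[
  t_n:=\mu_n(\Theta\setminus B),\qquad
  \nu_n:=\mathbf 1_B\,\mu_n+t_n\delta_{\theta_0}.
\]
The ball $B$ contains $\{d(\cdot,\theta_0)<a^\kappa\}$, and $t_n^p\le t_n$ for
$p\ge1$. Hence [A2] gives, for every $L>0$ and every bounded measurable $F$,
\begin{equation}
  t_n=\OL(a^L),\qquad |\nu_n(F)-\mu_n(F)|\le2t_n\|F\|_\infty.
  \label{eq:tail}
\end{equation}

\begin{lemma}
\label{lem:stationarity}
For each fixed function $\varphi$ that is smooth near $0$,
\[
  \nu_n(\dd\varphi[H_n])=a^2\bigl(\tau\Delta\varphi+\dd\varphi[V]\bigr)(0)
   +\OL(a^2\rho).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ near $\{|x|\le1\}$, and extend
$\varphi_n(x):=\chi(x/\rho)\varphi(x)$ by zero. Then
$\|\varphi_n\|_{C^2}\le C\rho^{-2}$, and $\sup_{|x|\le2\rho}|H_n|=\OL(1)$ by
Lemma~\ref{lem:drift}. Thus $\|a^2L_n\varphi_n\|_\infty=\OL(\rho^{-2})$. Since
$\varphi_n=\varphi$ near $B$, equations \eqref{eq:invariance} and
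\eqref{eq:tail} give
\[
  \nu_n(a^2L_n\varphi)=(\nu_n-\mu_n)(a^2L_n\varphi_n)=\OL(a^3).
\]
Finally, $2a^2L_n\varphi=a^2(\tau\Delta\varphi+\dd\varphi[V])-\dd\varphi[H_n]$,
and on $B$ the function in parentheses is within $C\rho$ of its value at $0$.
\end{proof}

\subsection{Expansion of invariant averages}

Let $\bar x:=\nu_n(x)$, which lies in $B$ by convexity. Let $\Delta x$ be the
vector with components $\Delta x^i$, and put $v:=(\tau\Delta x+V)(0)$.

\begin{proposition}
\label{prop:moments}
The mean and covariance of $\nu_n$ satisfy
\begin{align}
  \bar x&=a(\zeta+\Upsilon\zeta)+a^2v+\oL(a^2),
  \label{eq:mean}\\
  \nu_n\bigl((x-\bar x)^{\otimes2}\bigr)&=\tau a^2g_0^{-1}+\oL(a^2).
  \label{eq:covariance}
\end{align}
\end{proposition}

\begin{proof}
Write $M:=\nu_n(x^{\otimes2})$ and $S:=\tr M$. Use Lemma~\ref{lem:drift} in
Lemma~\ref{lem:stationarity}, first with $\varphi=x^i$ and then with
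$\varphi=x^ix^j$, for which $(\tau\Delta\varphi+\dd\varphi[V])(0)=2\tau g_0^{ij}$.
This gives
\begin{align}
  \bar x&=a\zeta+\Upsilon\bar x+a^2v-\nu_n(r_n)+\OL(a^2\rho),
  \label{eq:first}\\
  M&=\tfrac a2(\zeta\otimes\bar x+\bar x\otimes\zeta)+\tau a^2g_0^{-1}
     +\OL(\rho)\,S+\OL(a^2\rho).
  \label{eq:second}
\end{align}
In \eqref{eq:second} we used the bound
$|r_n(x)-\Upsilon x|\le(\varepsilon_n\rho+|\Upsilon|)|x|$ on $B$, whose
coefficient is $\OL(\rho)$ by \eqref{eq:orders}.

Take the trace of \eqref{eq:second} and use
$a\,\zeta\cdot\bar x\le\frac12a^2|\zeta|^2+\frac12S$. We obtain
$S\le K_n+\eta_nS$ with nonnegative $K_n=\OL(a^2)$ and $\eta_n=\OL(\rho)$. Fix
an integer $k\ge4/\kappa$, so that $\rho^k\le a^2$. Iterating the inequality
$k$ times and using $S\le1$,
\[
  S\le K_n(1+\eta_n+\dots+\eta_n^{k-1})+\eta_n^k=\OL(a^2).
\]

Consequently $\bar x=\OL(a)$ and $|\nu_n(r_n)|\le\varepsilon_nS=\oL(a^2)$.
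Equation \eqref{eq:first} now gives $\bar x=a\zeta+\oL(a^{3/2})$, whence
$\Upsilon\bar x=a\Upsilon\zeta+\oL(a^2)$. Inserting this in \eqref{eq:first}
proves \eqref{eq:mean}. Inserting $\bar x=a\zeta+\oL(a)$ in \eqref{eq:second}
and subtracting $\bar x^{\otimes2}$ proves \eqref{eq:covariance}.
\end{proof}

Both expansions rest on the following consequence. Let $F(x,z)$ be smooth near
$(0,0)$, and let $z_n$ be a random vector with $|z_n|\le C\rho$. Then
\begin{equation}
  \nu_n\bigl(F(\cdot,z_n)\bigr)
  =F(\bar x,z_n)+\frac{\tau a^2}2\,g_0^{ij}\partial_i\partial_jF(0,0)+\oL(a^2).
  \label{eq:averaging}
\end{equation}
To see this, expand $F(\cdot,z_n)$ about $\bar x$. The linear term has
$\nu_n$-mean zero, the Hessian in $x$ equals $\partial_x^2F(0,0)+O(\rho)$ on
$B$, and \eqref{eq:covariance} applies.

\begin{proof}[Proof of \eqref{eq:average}]
By \eqref{eq:chart}, at the point $0$ we have
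\[
  D^{(-1)}\dd f=\partial^2f,\qquad
  \Delta^{(-1)}f=g_0^{ij}\partial_i\partial_jf,\qquad
  \Delta f=\Delta^{(-1)}f+\dd f[\Delta x].
\]
Apply \eqref{eq:averaging} to $f$, and expand $f(\bar x)$ about $0$ using
\eqref{eq:mean}. With the right-hand side evaluated at $0$,
\[
  \nu_n(f)=f+a\,\dd f[\zeta+\Upsilon\zeta]
  +a^2\Bigl\{\dd f[v]+\frac12\partial^2f[\zeta^{\otimes2}]
   +\frac\tau2\Delta^{(-1)}f\Bigr\}+\oL(a^2).
\]
As $\dd f[v]=\dd f[V]+\tau\Delta f-\tau\Delta^{(-1)}f$, the expression in
braces equals the one in \eqref{eq:Mn}. Hence, for every fixed $f$ that is
smooth near $\theta_0$,
\begin{equation}
  \nu_n(f)=(\mathcal M_nf)(\theta_0)+\oL(a^2).
  \label{eq:local-average}
\end{equation}
Together with \eqref{eq:tail}, this proves \eqref{eq:average}.
\end{proof}

\subsection{Expansion of the decision rule}

Take a chart $z$ on $Z$ centered at $m(\theta_0)$, and let
$q_n(z):=\nu_n(W(\cdot,z))$ be the localized risk.

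\begin{lemma}
\label{lem:stability}
If $z_n$ is a random point with $|z_n|\le C\rho$, then
\[
  |\gamma(\widehat z_n)-\gamma(z_n)|
  \le C\bigl(|\partial_zq_n(z_n)|+t_n^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Choose a closed coordinate ball $G$ centered at $0$ such that $W$ is smooth
near $\{\theta_0\}\times G$ and $\partial_z^2W(\theta_0,\cdot)$ is positive
definite on $G$. Since the minimizer is unique and $Z$ is compact,
$W(\theta_0,\cdot)-W(\theta_0,0)$ has a positive lower bound on $Z\setminus G$.
The ball $B$ shrinks to $\theta_0$, and $|z_n|\le C\rho$. By uniform
continuity, there is therefore a constant $c>0$ such that, for large $n$ and
all data,
\[
  \partial_z^2q_n\ge2cI\ \text{ on }G,\qquad
  q_n-q_n(z_n)\ge c\ \text{ on }Z\setminus G.
\]
On the other hand, \eqref{eq:tail} and the minimizing property of
$\widehat z_n$ give
\[
  q_n(\widehat z_n)-q_n(z_n)\le4\|W\|_\infty t_n.
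\]
If $\widehat z_n\notin G$, then $c\le4\|W\|_\infty t_n$, and the claim holds
because $\gamma$ is bounded. If $\widehat z_n\in G$, then
$h:=|\widehat z_n-z_n|$ satisfies
$ch^2\le|\partial_zq_n(z_n)|\,h+4\|W\|_\infty t_n$ by Taylor's formula. Thus
$h\le C(|\partial_zq_n(z_n)|+t_n^{1/2})$, and $\gamma$ is Lipschitz on $G$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decision}]
Define the candidate
\[
  z_n:=m(\bar x)+a^2w,\qquad
  w:=\frac\tau2\,g_0^{ij}\bigl(D^W_{\partial_i}\partial_j\bigr)(\theta_0).
\]
Then $|z_n|\le C\rho$. Since $\partial_zW(\bar x,m(\bar x))=0$, we have
$\partial_zW(\bar x,z_n)=a^2g_W(\theta_0)w+O(a^2\rho)$. Formula
\eqref{eq:averaging} with $F=\partial_zW$ yields
\[
  \partial_zq_n(z_n)
  =a^2\Bigl\{g_W(\theta_0)w
    +\frac\tau2g_0^{ij}\partial_i\partial_j\partial_zW(0,0)\Bigr\}+\oL(a^2),
\]
and the expression in braces is zero by \eqref{eq:DW}. Lemma~\ref{lem:stability}
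and \eqref{eq:tail} therefore give
\[
  \gamma(\widehat z_n)=\gamma(z_n)+\oL(a^2)
  =\gamma(m(\bar x))+a^2\,\dd\gamma_{m(\theta_0)}[w]+\oL(a^2).
\]
Formula \eqref{eq:averaging} with $F=\gamma\circ m$ reads
\[
  \nu_n(\gamma\circ m)=\gamma(m(\bar x))
  +\frac{\tau a^2}2g_0^{ij}\partial_i\partial_j(\gamma\circ m)(0)+\oL(a^2).
\]
Subtracting and using \eqref{eq:DeltaW},
\[
  \gamma(\widehat z_n)-\nu_n(\gamma\circ m)
  =-\frac{\tau a^2}2(\Delta^W\gamma)(\theta_0)+\oL(a^2).
\]
Equation \eqref{eq:local-average} with $f=\gamma\circ m$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold1988}
V.~I. Arnold.
\emph{Geometrical Methods in the Theory of Ordinary Differential Equations},
2nd ed. Springer, 1988.

\bibitem{AyAmari2015}
N.~Ay and S.~Amari.
A novel approach to canonical divergences within information geometry.
\emph{Entropy} 17 (2015), 8111--8129.

\bibitem{DieuleveutDurmusBach2020}
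A.~Dieuleveut, A.~Durmus and F.~Bach.
Bridging the gap between constant step size stochastic gradient descent and
Markov chains.
\emph{Ann. Statist.} 48 (2020), 1348--1382.

\bibitem{Eguchi1992}
S.~Eguchi.
Geometry of minimum contrast.
\emph{Hiroshima Math. J.} 22 (1992), 631--647.

\bibitem{HenmiMatsuzoe2011}
M.~Henmi and H.~Matsuzoe.
Geometry of pre-contrast functions and non-conservative estimating functions.
\emph{AIP Conf. Proc.} 1340 (2011), 32--41.

\bibitem{HjortPollard1993}
N.~L. Hjort and D.~Pollard.
Asymptotics for minimisers of convex processes.
Preprint, University of Oslo and Yale University, 1993.

\bibitem{LiWu2026}
X.~Li and W.~B. Wu.
Moment-accurate Gaussian mixtures for constant-step stochastic approximation.
arXiv:2610.05595, 2026.

\bibitem{Woodroofe1992}
M.~Woodroofe.
Integrable expansions for posterior distributions for one-parameter exponential
families.
\emph{Statist. Sinica} 2 (1992), 91--111.

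\bibitem{Yano2026}
S.~Yano.
Invariant measures as estimators: second-order stochastic expansions and bias
reduction.
arXiv:2609.39355, 2026.

\end{thebibliography}

\end{document}
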